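\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,cite}
\usepackage{hyperref}
\def\eq#1{\begin{equation}#1\end{equation}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\g}{\mathfrak g}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cG}{\mathcal G}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definition}[section]

\title{\bf First order transformations of differential-difference equations are of Riccati type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a substitution $v_n=\phi(u_{n+1},u_n)$ relating two scalar differential-difference equations is, up to a point transformation, a discrete Riccati equation for $u_n$. The equations may have any order and need not be integrable. This was known for substitutions admitted by a family of equations containing an arbitrary function; we show that a single equation is enough. The theorem extends to implicit first order relations, such as B\"acklund transformations and scalar pseudopotentials. The rank of an explicit $4\times4$ matrix decides whether a two-point substitution relates any equations, and whether it can be inverted by summations or is of Miura type. We also give an obstruction to linearizability for substitutions of any order, and apply it to the Itoh--Narita--Bogoyavlensky equation.
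\end{abstract}

\section{Introduction}

The lists of integrable lattice equations produced by the generalized symmetry method \cite{y06,gyl17} become much shorter once equations related by non-invertible transformations are identified. To make this identification, one needs to know which transformations can occur.

We consider autonomous scalar equations
\eq{\dot v_n=g_n=g(v_{n+k},\ldots,v_{n-m}),\qquad k,m\ge0,\quad k+m>0,\label{eqv}}
where $k$ and $m$ are taken as small as possible. A substitution of order $r\ge1$,
\eq{v_n=\phi(u_{n+r},\ldots,u_n),\qquad
\frac{\partial\phi}{\partial u_{n+r}}\,\frac{\partial\phi}{\partial u_n}\ne0,\label{sub}}
will be called {\it admissible} if it maps at least one equation of this kind for $u_n$ into an equation \eqref{eqv}. The standard example is the discrete Miura transformation
\eq{v_n=(1+u_n)(1-u_{n+1})\label{dM}}
from the modified Volterra equation to the Volterra equation.

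Garifullin, Yamilov and Levi \cite{gyl} call \eqref{sub} {\it linearizable} when it is composed of point transformations and linear substitutions with constant coefficients, taken in either direction. They construct such substitutions with $r=1$ from point symmetries and conservation laws. They reserve the name {\it Miura type} for substitutions whose inversion leads to a Riccati equation that cannot be solved by summation. Two questions remain. Are there substitutions of any other kind? How can one prove that a substitution is not linearizable, when the length of a decomposition is not bounded in advance?

The closest result on the first question is due to Startsev \cite{st12} (see also \cite[Section 3]{st14}, and \cite{st98} for the continuous case). He proved that a substitution with $r=1$ is admitted by a family of equations containing an {\it arbitrary function} of $v_n$ and its shifts if and only if it is point equivalent to a discrete Riccati equation. Most known substitutions come with such a family \cite{st17}, but its existence is a hypothesis of that theorem. For one fixed equation, the Itoh--Narita--Bogoyavlensky lattice, all substitutions with $r\le3$ were found in \cite{gy19}. Substitutions are constructed from a given Lax pair in \cite{bi16,ig26}.

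Here we remove Startsev's hypothesis. We do so for a wider class, that of {\it first order transformations}
\eq{u_{n+1}=\Phi(u_n,v_n,\ldots,v_{n+p}),\qquad
\dot u_n=F(u_n,v_{n-q},\ldots,v_{n+q}),\qquad \Phi_u\ne0,\label{cov}}
where $p,q\ge0$ are arbitrary and the two relations are compatible in virtue of \eqref{eqv}. These are the lattice analogues of the scalar pseudopotentials of Wahlquist and Estabrook \cite{we75}. An admissible substitution with $r=1$, solved for $u_{n+1}$, has this form with $p=0$. A B\"acklund transformation defined on a quadrilateral has $p=1$. Our main result is that, after a change of $u_n$, the system \eqref{cov} either does not involve $v$ or is a pair of Riccati equations.

Section 2 contains the proof (Theorem \ref{main}), the resulting classification of two-point substitutions (Theorem \ref{two}), and an obstruction to linearizability for any $r$ (Theorem \ref{solv}). Examples are discussed in Section 3, and open questions in Section 4.

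\section{Theory}

All functions are complex analytic and depend on finitely many variables. As usual, the results are local and branches of a function are not distinguished, so that the shift $T:n\mapsto n+1$ takes identities to identities. We work near a generic point, at which all shifts of the given functions are holomorphic and those by which we divide do not vanish.

We use two classical theorems. The first is the uniformization theorem. The second is Lie's theorem on the line \cite[Chapter 2]{ol95}: a nonzero finite-dimensional Lie algebra of analytic vector fields in one variable has dimension $d\le3$, and near a generic point it is spanned by $w^i\partial_w$, $0\le i<d$, in a suitable coordinate $w$. We call such a coordinate {\it normal}. The main work is to attach a Lie algebra to \eqref{cov} and to prove that it is finite-dimensional.

\subsection{The vector fields of a transformation}

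The first relation \eqref{cov} expresses every $u_n$ through $u=u_0$ and the $v_j$. We take these as independent variables and write $\partial_j=\partial/\partial v_j$. Any other $u_n$ could replace $u_0$. Hence there are unique derivations $A_j$, $B_j$ such that
$$A_jv_i=B_jv_i=\delta_{ij},\qquad A_ju_n=0\ \ (n>j),\qquad B_ju_n=0\ \ (n\le j-p).$$
Both vary $v_j$. The first keeps the sequence $u_n$ fixed far to the right, and the second keeps it fixed far to the left. In particular,
\eq{A_j=\partial_j\quad(j<0),\qquad B_j=\partial_j\quad(j\ge p).\label{part}}
Clearly $[A_i,A_j]=[B_i,B_j]=0$. Put
\eq{Z_j=B_j-A_j,\qquad U_{ij}=[A_i,B_j]=[A_i,Z_j]=[B_j,Z_i].\label{ZU}}
These fields are {\it vertical}, that is, multiples of $\partial_u$, and $T$ carries $Z_j$ to $Z_{j+1}$. They depend on $\Phi$ only. (For a matrix linear problem, the analogue of $Z_j$ is the gauge covariant matrix used by Igonin \cite{ig26}, who follows Marvan and Sakovich.) We have
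\eq{[Z_i,Z_j]=U_{ji}-U_{ij},\qquad U_{ij}=0\quad(j>i+p),\label{supp}}
the latter because $A_i$ and $B_j$ then both annihilate $u_{i+1}$.

Let $D$ be the time derivative defined by \eqref{eqv} and \eqref{cov}. Then
\eq{[X_l,D]=\sum_{j=l-k}^{l+m}(\partial_lg_j)\,X_j,\qquad X=A,\ B,\ Z.\label{comm}}
Indeed, for $X=A$ the two sides agree on every $v_i$ and annihilate $u_n$ for large $n$. The case $X=B$ is similar, and $X=Z$ follows by subtraction.

The reflection $v_n\to v_{-n}$, $u_n\to u_{1-p-n}$ preserves the form of \eqref{eqv} and \eqref{cov}. It interchanges $k$ with $m$ and the fields $A$ with the fields $B$.

Choose a product $P$ of discs, one for each $v_j$, on which all $g_j$ are holomorphic, and on which $\partial_{j+k}g_j$ (if $k>0$) and $\partial_{j-m}g_j$ (if $m>0$) have no zeros. This is possible because each variable occurs in finitely many of these conditions. Let $R$ be the ring of holomorphic functions on $P$ of finitely many variables.

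\subsection{A finiteness property}

Assume $k>0$. For a finite multiset of integers $I=\{i_1,\ldots,i_\nu\}$ put
$$W(I,l)=\ad A_{i_1}\cdots\ad A_{i_\nu}\,Z_l,\qquad \partial_I=\partial_{i_1}\cdots\partial_{i_\nu}.$$
The order of the factors is immaterial. By \eqref{supp}, $W(I,l)=0$ if some element of $I$ is less than $l-p$. Our aim is to express $W(I,l)$ through fields with few factors, uniformly in $|I|$.

For vertical $Y$ and $c\in R$ one has $[cA_i,Y]=c[A_i,Y]$. Apply $\ad A_{i_1}\cdots\ad A_{i_\nu}$ to \eqref{comm} with $X=Z$, and commute these operators past $\ad D$ using \eqref{comm} with $X=A$. The Leibniz rule gives
\eq{\begin{split}
[D,W(I,l)]&+\sum_{\emptyset\ne J\subset I}\ \sum_i(\partial_Jg_i)\,W\big((I\setminus J)\cup\{i\},l\big)\\
&+\sum_{J\subset I}\ \sum_j(\partial_J\partial_lg_j)\,W(I\setminus J,j)=0,
\end{split}\label{rec}}
where repeated elements of $I$ are treated as distinct when choosing $J$. Replace $l$ by $l+k$. The term with $J=\emptyset$, $j=l$ then has the invertible coefficient $\partial_{l+k}g_l$. So $W(I,l)$ is an $R$-linear combination of fields of three kinds:
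\begin{itemize}
\item[(a)] $[D,W(I,l+k)]$;
\item[(b)] $W((I\setminus J)\cup\{i\},l+k)$, with $J\ne\emptyset$ and $e-k\le i\le e+m$ for all $e\in J$;
\item[(c)] $W(I\setminus J,j)$, with $l\le j\le l+k+m$ and $(J,j)\ne(\emptyset,l)$.
\end{itemize}

Fix an integer $s$ with $sk>m$, and put $L=k+m$. Let $M_N$ be the $R$-module spanned by the finitely many $W(I,l)$ with $|I|<s$ whose indices, namely $l$ and the elements of $I$, lie in $[-N,N]$. By \eqref{rec}, $[D,M_N]\subset M_{N+L}$. For $|I|\ge s$ define the {\it height}
$$h(I,l)=(\hbox{sum of the $s$ largest elements of $I$})-s(l-p).$$
A field of negative height is zero. We claim that if the indices lie in $[-N,N]$ and $h=h(I,l)\ge0$, then
\eq{W(I,l)\in M_{N+2L(h+1)}.\label{claim}}

We use induction on $h$ and, for fixed $h$, on $|I|$. All indices occurring in (a)--(c) lie in $[-N-L,N+L]$, so the terms with fewer than $s$ factors belong to $M_{N+L}$. In the other terms the height drops by $sk$ in (a), by at least $sk-m$ in (b), and by at least $s(j-l)$ in (c). A field $W$ of smaller height lies in $M_{N+L+2Lh}$ by induction, and its commutator with $D$ lies in $M_{N+2L(h+1)}$. There remain the terms (c) with $j=l$. They have indices in $[-N,N]$, height at most $h$ and fewer factors, so the induction applies to them too. This proves \eqref{claim}. Since $h\le s(2N+p)$, the bound does not depend on $|I|$.

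If $m=0$, more is true: $U_{il}$ lies in the $R$-span of the $Z_j$ with $l\le j\le i$. This holds for $i-l<-p$ by \eqref{supp}. Proceed by induction on $i-l$, taking $I=\{i\}$. The term (a) lies in the required span because $[D,Z_j]$ is now a combination of $Z_{j-k},\ldots,Z_j$. The terms (b) are $U_{i',l+k}$ with $i'\le i$. The terms (c) are $U_{ij}$ with $j>l$, and $(\partial_i\partial_{l+k}g_j)Z_j$, whose coefficient vanishes unless $l\le j\le i$. We have obtained:

\begin{lem}\label{fin}
Let $sk>m$. For each $N$, all fields $W(I,l)$ with indices in $[-N,N]$ lie in one $R$-module generated by finitely many $W(I',l')$ with $|I'|<s$. If $sm>k$, the same holds with $B$ in place of $A$. If $m=0$, the $R$-span of any string $Z_a,Z_{a+1},\ldots,Z_b$ is closed under commutators.
\end{lem}

The second assertion follows from the first by reflection, and the third uses \eqref{supp}.

\subsection{Maps preserving a space of vector fields}

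Let $\g$ be a complex vector space, possibly of infinite dimension, of holomorphic vector fields on a disc $\Delta$ with coordinate $x$. Suppose that $\g$ contains a field $X_0$ without zeros and the field $X_1=xX_0$. An injective holomorphic map $\gamma$ from a subdisc $\Delta'$ to $\Delta$ is said to {\it preserve} $\g$ if $\gamma^*\g=\g|_{\Delta'}$. We extend all such maps to automorphisms of a single Riemann surface. The construction is a variant of the classical one which assigns a Riemann surface to a family of analytic functions, cf.\ \cite{ro65}.

Take a copy $\Delta\times\{\sigma\}$ of the disc for each linear automorphism $\sigma$ of $\g$. Write $(a,\sigma)\sim(b,\tau)$ if there is a biholomorphic germ $y$ with $y(a)=b$ and $y^*(\tau X)=\sigma X$ for all $X\in\g$. Identifying a field with its coefficient, this reads
\eq{(\tau X)\circ y=y'\cdot\sigma X,\qquad X\in\g.\label{glue}}
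This is an equivalence relation. Taking $X=\tau^{-1}X_0$ and $X=\tau^{-1}X_1$, we find
$$y=\frac{\sigma\tau^{-1}X_1}{\sigma\tau^{-1}X_0}.$$
So for given $\sigma,\tau$ all the germs $y$ belong to one meromorphic function on $\Delta$, which is the identity if $\sigma=\tau$. By the identity theorem, \eqref{glue} holds on any connected neighbourhood of $a$ which $y$ maps into $\Delta$. Thus the copies are glued biholomorphically along open sets, and each embeds in the quotient.

The quotient is Hausdorff. To see this, let $(a_\nu,\sigma)\sim(b_\nu,\tau)$, with $a_\nu\to a$ and $b_\nu\to b$ in $\Delta$. Then $y(a)=b$, and \eqref{glue} holds near $a$ by the identity theorem. For $X=\tau^{-1}X_0$ its left side has no zeros, so $y'(a)\ne0$. Hence $(a,\sigma)\sim(b,\tau)$. The component $\Sigma$ of the quotient containing $\Delta\times\{1\}$ is therefore a Riemann surface.

Let $\gamma$ preserve $\g$, and let $\rho=\gamma^*$ be the induced automorphism of $\g$. The bijection $(a,\sigma)\mapsto(a,\sigma\rho)$ respects $\sim$. For $a\in\Delta'$ it sends $(a,1)$ to $(a,\rho)\sim(\gamma(a),1)$. So it induces an automorphism of $\Sigma$ which extends $\gamma$. The universal cover of $\Sigma$ is the sphere, the plane or the disc, and all their automorphisms are fractional linear. Let $\chi$ be a lift of $\Delta\to\Sigma$ to this cover. We arrive at:

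\begin{lem}\label{proj}
There is a coordinate $\chi:\Delta\to\mathbb{CP}^1$ in which every map preserving $\g$ is fractional linear.
\end{lem}

\subsection{Reduction to Riccati equations}

We first show that
\eq{\hbox{the Wronskian in $u$ of any four of the functions $Z_ju$ is zero.}\label{wr}}
By reflection we may assume $k\ge m$. If $m=0$, then by Lemma \ref{fin} each string $Z_a,\ldots,Z_b$ spans a finite-dimensional Lie algebra at fixed $v$. Lie's theorem then gives \eqref{wr}.

Now let $k\ge m>0$, and let $\cG$ be the $R$-module spanned by all $Z_j$ and $U_{ij}$. It has three properties.

First, $\cG$ is invariant under all $\ad A_j$ and $\ad B_j$. For $A_j$ this is Lemma \ref{fin} with $s=2$, and the same argument applies to $B_j$ if $k=m$. If $k>m$, the lemma with $s=1$ shows that the $Z_i$ alone span $\cG$, and $[B_j,Z_i]=U_{ij}\in\cG$.

Second, for fixed $Y\in\cG$ and $j$, the fields $(\ad A_j)^\nu Y$, $\nu\ge0$, lie in a finitely generated $R$-module. So do the fields $(\ad B_j)^\nu Y$. This follows from \eqref{ZU} and Lemma \ref{fin} with $s=k+1$.

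Third, all elements of $\cG$ are holomorphic on a common domain. Shrink finitely many factors of $P$ and choose a disc $\Delta$ for the variable $u$, so that $Du$ and the functions $A_ju$, $B_ju$ with $-k\le j<m$ are holomorphic on $\Delta\times P$. Solve \eqref{comm} for its last term with $l=0,1,\ldots$, and for its first term with $l=-1,-2,\ldots$. This shows that all $A_j$ and $B_j$ are holomorphic on $\Delta\times P$.

Fix any $v^0\in P$, and let $\g$ be the space of vector fields on $\Delta$ obtained from $\cG$ by setting $v=v^0$. If $\dim\g\le1$, then \eqref{wr} holds at $v^0$. Otherwise take independent $X_0,X_1\in\g$. Replace $\Delta$ by a subdomain on which $X_0$ has no zeros and which $x=X_1/X_0$ maps biholomorphically onto a disc. Lemma \ref{proj} provides a coordinate $\chi$.

Fix $j$, put $v_j=v_j^0+z$, and freeze the other $v_i$ at $v_i^0$. Let $\g_z$ be the corresponding space of values of $\cG$, so that $\g_0=\g$. For some $\varepsilon>0$ and some subdisc $\Delta'$, the flows of $A_j$ and $B_j$ from $0$ to $z$ define injective maps $\alpha_z,\beta_z:\Delta'\to\Delta$ for all $|z|\le\varepsilon$.

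The functions holomorphic near the closed disc $|z|\le\varepsilon$ form a Noetherian ring, since each is a polynomial times a unit. By the second property, every $Y\in\cG$ therefore gives a finite column $\vec Y=(Y,\ad A_j\,Y,\ldots,(\ad A_j)^\nu Y)^t$ with $[A_j,\vec Y]=C(z)\vec Y$, where the matrix $C$ is holomorphic on that disc. Then
$$\frac{d}{dz}\,\alpha_z^*\vec Y(z)=C(z)\,\alpha_z^*\vec Y(z),\qquad\hbox{so}\qquad
\alpha_z^*\vec Y(z)=E(z)\vec Y(0)$$
with an invertible matrix $E(z)$. The entries of $\vec Y$ belong to $\cG$, and $\varepsilon$ does not depend on $Y$. Hence $\alpha_z^*\g_z=\g|_{\Delta'}$. In the same way $\beta_z^*\g_z=\g|_{\Delta'}$.

For small $z$ the map $\gamma_z=\alpha_z^{-1}\circ\beta_z$, defined on a smaller disc, thus preserves $\g$. By Lemma \ref{proj} it is fractional linear in $\chi$. As $\gamma_0$ is the identity, the derivative of $\gamma_z$ at $z=0$ is a combination of $\partial_\chi$, $\chi\partial_\chi$ and $\chi^2\partial_\chi$. This derivative is $B_j-A_j=Z_j$ at $v^0$. The coordinate $\chi$ is the same for all $j$, and $v^0$ was arbitrary. This proves \eqref{wr}.

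\medskip
Let $K$ be the field of meromorphic germs in the variables $v_j$, and let $\cZ$ be the $K$-span of all $Z_j$. By \eqref{wr},
$$d=\dim_K\cZ\le3.$$
The spans of $\{Z_j:j\ge a\}$ decrease as $a$ grows, so for large $a$ they all equal one space $\cZ'$. By \eqref{comm}, $[D,\cZ']\subset\cZ'$. The same relation expresses $Z_l$ through $[D,Z_{l+k}]$ and the $Z_j$ with $j>l$. Descending induction on $l$ gives $\cZ'=\cZ$.

So, for each $i$, the space $\cZ$ is spanned by the $Z_j$ with $j>i+p$, and these commute with $A_i$. Hence $[A_i,\cZ]\subset\cZ$, and all $U_{ij}$ lie in $\cZ$. By \eqref{ZU}--\eqref{comm}, {\it $\cZ$ is a Lie algebra, invariant under all $A_j$, $B_j$ and under $D$}.

Suppose that $d=0$, so that $A_j=B_j$. By \eqref{part} and commutativity, the coefficients of $A_0,\ldots,A_{p-1}$ depend only on $u,v_0,\ldots,v_{p-1}$. The Frobenius theorem gives a function $w_0=\psi(u,v_0,\ldots,v_{p-1})$ with $\psi_u\ne0$ which is annihilated by all $A_j$. So are $Tw_0$ and, by \eqref{comm}, $Dw_0$. Both are therefore functions of $w_0$ alone.

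Suppose that $d\ge1$. Let $\Lambda=\partial_u^d+\lambda_1\partial_u^{d-1}+\ldots+\lambda_d$ be the unique monic operator of order $d$ which annihilates all $Z_ju$. For $j<0$ and for $j\ge p$, the derivation $\partial_j$ preserves $\cZ$ by \eqref{part}. Then $[\partial_j,\Lambda]$ annihilates $d$ independent functions and has order less than $d$, so it is zero. Thus the $\lambda_i$ depend only on $u,v_0,\ldots,v_{p-1}$.

At a generic fixed $v$, the algebra $\cZ$ has a normal coordinate $w$, and the kernel of $\Lambda$ is spanned by $w^i/w_u$, $0\le i<d$. Computing $\Lambda$ from this kernel, we get
\eq{w_{uu}=\lambda_1w_u\quad(d=1,2),\qquad
\frac{w_{uuu}}{w_u}-\frac32\,\frac{w_{uu}^2}{w_u^2}=\frac{\lambda_2}2\quad(d=3).\label{ode}}
Nonconstant solutions of \eqref{ode} differ by affine maps if $d\le2$, and by fractional linear maps if $d=3$. So they are exactly the normal coordinates. Choose a solution $w=w_0=\psi(u,v_0,\ldots,v_{p-1})$ which is analytic in the parameters. Since $T$ preserves $\cZ$, the function $w_1=Tw_0$ is again a normal coordinate. It is therefore affine or fractional linear in $w_0$, respectively. Finally,
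$$[D,\partial_w]=-(\partial_w\dot w)\,\partial_w,\qquad
[D,w\partial_w]=(\dot w-w\,\partial_w\dot w)\,\partial_w.$$
The first field lies in $\cZ$, so $\dot w$ is a polynomial in $w$ of degree at most $d$. For $d\ge2$ the second field also lies in $\cZ$, which lowers this bound to $d-1$. This completes the proof of the main result.

\begin{thm}\label{main}
Let \eqref{cov} be a first order transformation of an equation \eqref{eqv}. Then $d\le3$, and there is a change of variable $w_n=\psi(u_n,v_n,\ldots,v_{n+p-1})$, $\psi_u\ne0$, with the following property. If $d=0$, then $w_{n+1}$ and $\dot w_n$ are functions of $w_n$ alone. If $d\ge1$, then
\eq{w_{n+1}=\frac{a_nw_n+b_n}{c_nw_n+e_n},\qquad \dot w_n=\xi_nw_n^2+\mu_nw_n+\nu_n,\label{ric}}
where the coefficients depend only on $v_n$ and its shifts. For $d=1,2$ one has $c_n=\xi_n=0$.
\end{thm}

For $p=0$ the change of variable is a point transformation. The system \eqref{ric} is the projective form of a compatible pair of $2\times2$ linear problems. So every nontrivial first order transformation comes from such a pair, possibly without a spectral parameter.

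\subsection{Classification of two-point substitutions}

Write a substitution with $r=1$ as $u_{n+1}=\Phi(u_n,v_n)$. Then $Z_ju_{j+1}=\Phi_v(u_j,v_j)\ne0$, so $d\ne0$ and
\eq{\zeta_j=Z_ju=\frac{\Phi_v(u_j,v_j)}{\Phi_u(u_0,v_0)\cdots\Phi_u(u_j,v_j)},\qquad j\ge0.\label{zeta}}
Regard the $\zeta_j$ as functions of $u,v_0,\ldots,v_j$ and form the matrix
$$\Omega=\big(\partial_u^i\zeta_j\big)_{i,j=0}^3.$$
Its rank is the dimension of the $K$-span of $Z_0,\ldots,Z_3$. If $\Phi$ is fractional linear in some coordinate $w=\psi(u)$, all $Z_j$ are quadratic in $w$, and $\det\Omega=0$.

Conversely, let $\det\Omega=0$, so that $\sum_{j=0}^3\theta_jZ_j=0$ with $\theta_j\in K$ not all zero. The field $X=\sum\theta_jA_j=\sum\theta_jB_j$ annihilates $u_n$ for $n>3$ and for $n\le0$. For any function $H$ of the $v_j$, the sum of all shifts of $HX$ is then a well-defined derivation commuting with $T$. It gives a pair of equations related by the substitution:
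\eq{\dot u_0=\sum_{n=1}^3T^{-n}(H\,Xu_n),\qquad \dot v_0=\sum_{j=0}^3T^{-j}(H\theta_j).\label{fam}}
For $H=v_N$ with $N$ large they are of the form \eqref{eqv}. Moreover, $\operatorname{rank}\Omega=d$. Indeed, by shift invariance the relation in the shortest dependent string $Z_0,\ldots,Z_e$ involves both end terms. Its shifts then express every $Z_j$ through $Z_0,\ldots,Z_{e-1}$.

If $d\le2$, Theorem \ref{main} gives $w_1=a(v_0)w_0+b(v_0)$ in a normal coordinate, and $Z_0w_1=a'w_0+b'$. So $d=1$ exactly when $a$ is constant. We take $b(v)$ as the new variable $v$ in that case, and $a(v)$ otherwise. Collecting these facts, we obtain:

\begin{thm}\label{two}
For a substitution $v_n=\phi(u_{n+1},u_n)$ the following are equivalent:
\begin{itemize}
\item[\rm(i)] it is admissible;
\item[\rm(ii)] after a point transformation, $u_{n+1}$ is a fractional linear function of $u_n$ with coefficients depending on $v_n$;
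\item[\rm(iii)] $\det\Omega=0$;
\item[\rm(iv)] it is admitted by a family \eqref{fam} with an arbitrary function $H$.
\end{itemize}
In this case $d=\operatorname{rank}\Omega$. Up to point transformations, the substitution is $v_n=u_{n+1}-\eta u_n$ with constant $\eta$ if $d=1$, and it is given by $u_{n+1}=v_nu_n+b(v_n)$ if $d=2$.
\end{thm}

The equivalence of (ii) with the existence of a family is Startsev's theorem \cite{st12}. The new implication is (i)$\Rightarrow$(ii).

We also get a converse to the constructions of \cite{gyl}. For $d\le2$ we have $\dot u_n=\mu_nu_n+\nu_n$. If $d=1$, compatibility forces $\mu_n$ to be a constant $\mu$ and gives $\dot v_n=\mu v_n+\nu_{n+1}-\eta\nu_n$. So the $u$-equation has the point symmetry $\partial_\tau u_n=\eta^ne^{\mu t}$, and the $v$-equation has the conserved density $\eta^{-n}e^{-\mu t}v_n$. Once the factor $e^{\mu t}$ is allowed, either of the two theorems of \cite{gyl} therefore produces every substitution with $d=1$.

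If $d=2$, compatibility gives $\partial_t\log v_n=\mu_{n+1}-\mu_n$. Introduce a potential by $y_{n+1}=v_ny_n$, $\dot y_n=\mu_ny_n$. Then $(T-1)(u_n/y_n)=b(v_n)/y_{n+1}$ and $\partial_t(u_n/y_n)=\nu_n/y_n$. Hence these substitutions come from two successive conservation laws.

\subsection{Linearizable and Miura type substitutions}

We now allow any order $r$.

\begin{defn}
A substitution \eqref{sub} is {\it solvable by summations} if there are a system
\eq{y^i_{n+1}=a^i_ny^i_n+b^i_n,\qquad i=1,\ldots,N,\label{tri}}
and a function $\Theta$ such that $u_n=\Theta(y_n^1,\ldots,y_n^N)$ solves \eqref{sub} for every solution of \eqref{tri}. Here $a_n^i\ne0$ and $b_n^i$ are functions of $y_n^1,\ldots,y_n^{i-1}$. These functions and $\Theta$ may also depend on $v_n$ and its shifts.
\end{defn}

As in the example of \cite[Section 3]{gyl}, we understand a decomposition of a linearizable substitution to hold for every choice of the summation constants. Such a substitution is solvable by summations. Indeed, factor its linear links into shifts and operators $T-\eta$, and follow the chain from $v$ to $u$. Each step is either explicit or adds one equation \eqref{tri} with $a^i_n=\eta$.

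For \eqref{sub} take $u_0,\ldots,u_{r-1}$ and the $v_j$ as coordinates. Let $A_j$ and $B_j$ vary $v_j$ while fixing $u_n$ for $n>j$ and for $n<j+r$, respectively, and put $Z_j=B_j-A_j$. The matrix $(Z_ju_n)_{j,n=0}^{r-1}$ is triangular with nonzero diagonal. So the $Z_j$ span the tangent space at fixed $v$.

Define $\tilde A_j,\tilde B_j,\tilde Z_j$ for \eqref{tri} in the same way, by fixing $y_n$ far to the right or to the left. At fixed $v$ the maps $y_n\mapsto y_{n+1}$ are triangular, with $i$-th component affine in $y^i$. This property is kept under composition and inversion. Therefore each $\tilde Z_j$ has the form
$$\sum_i\big(a^i(y^1,\ldots,y^{i-1})\,y^i+b^i(y^1,\ldots,y^{i-1})\big)\,\partial/\partial y^i.$$
Such fields form a solvable Lie algebra: those whose first $i$ components vanish form an ideal, and the successive quotients have abelian derived algebras.

The map defined by $\Theta$ carries $\tilde A_j$ to $A_j$, because both act in the same way on the $v_i$ and annihilate $u_n$ for large $n$. Likewise it carries $\tilde B_j$ to $B_j$, and hence $\tilde Z_j$ to $Z_j$. In particular it is a submersion. So the algebra generated by the $Z_j$ is a quotient of the one generated by the $\tilde Z_j$. For $r=1$ and $d=3$ the former is $\mathfrak{sl}_2$, while for $d\le2$ the substitution already has the form \eqref{tri}. This proves:

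\begin{thm}\label{solv}
If a substitution \eqref{sub} is solvable by summations, in particular if it is linearizable, then at fixed $v$ the fields $Z_j$ generate a solvable Lie algebra. An admissible two-point substitution is solvable by summations if and only if $\operatorname{rank}\Omega\le2$.
\end{thm}

Thus the two-point substitutions of Miura type, in the sense proposed in \cite{gyl}, are exactly those with $\operatorname{rank}\Omega=3$.

\section{Discussion of the examples}

\paragraph{Separated substitutions.}
The lattice analogues of the substitutions $v=u_x+f(u)$, which include Miura's, have the form
\eq{v_n=\phi_1(u_{n+1})+\phi_0(u_n).\label{sep}}
Let \eqref{sep} be admissible. The field $Z_{-1}=\partial_u/\phi_1'(u)$ does not depend on $v$ and is quadratic in a normal coordinate $w$. A fractional linear change makes it a constant multiple of $\partial_w$ or of $w\partial_w$. Up to point transformations, \eqref{sep} then becomes
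$$w_{n+1}=f(w_n)+v_n\qquad\hbox{or}\qquad w_{n+1}=v_nf(w_n),$$
with $f$ fractional linear.

In the first case, affine changes give row 1 or row 3 of Table \ref{t1}. In the second case, $f$ is determined up to a factor by the pair (zero, pole). If this pair consists of $0$ and $\infty$, taking logarithms gives row 1. Otherwise, scaling and the inversion $w\to1/w$ bring it to $(-1,\infty)$, $(\infty,-1)$ or $(-1,-\kappa)$. These give rows 2, 4 and 5. All five rows are admissible by Theorem \ref{two}.

\begin{table}[ht]
\centering
\caption{\small All admissible substitutions \eqref{sep}, up to point transformations. Here $\eta\ne0$ and $\kappa\ne0,1$.}
\label{t1}
\smallskip
\begin{tabular}{|c|c|c|c|}
\hline
 & $v_n$ & $d$ & inversion\\
\hline
1 & $u_{n+1}-\eta u_n$ & 1 & one summation\\
2 & $u_{n+1}/(u_n+1)$ & 2 & two summations\\
3 & $u_{n+1}+1/u_n$ & 3 & Miura type\\
4 & $u_{n+1}(u_n+1)$ & 3 & Miura type\\
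5 & $u_{n+1}(u_n+\kappa)/(u_n+1)$ & 3 & Miura type\\
\hline
\end{tabular}
\end{table}

To find $d$, recall that $\Lambda$ does not depend on $v$ when $p=0$. If $d\le2$, the common zeros of $\cZ$ on $\mathbb{CP}^1$ therefore form a nonempty finite set, invariant under all maps $\Phi(\cdot,v)$. Rows 3--5 have no such set. In row 2 all $Z_j$ are affine, and $Z_{-1}$, $Z_0$ are proportional to $u\partial_u$, $(u+1)\partial_u$. The transformation \eqref{dM} is equivalent to row 4 under affine changes, so it is not linearizable.

\paragraph{A substitution which relates no equations.}
The direct discretization $v_n=(u_{n+1}-u_n)/\epsilon-u_n^2$ of Miura's map is equivalent to $u_{n+1}=u_n^2+v_n$. By \eqref{zeta}, $\zeta_1=1/(4u(u^2+v_0))$. The poles of this function move with $v_0$, so no operator $\Lambda$ independent of $v$ annihilates it. Hence this substitution relates no two equations \eqref{eqv}, of any order.

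The same argument, applied to $\zeta_0$, excludes $u_{n+1}=u_n+(v_n-u_n)^2$. That substitution does map $\dot u_n=1$ to $\dot v_n=1$, so the condition $k+m>0$ cannot be dropped.

\paragraph{A three-point substitution.}
The substitution
\eq{v_n=(u_n+a)u_{n+1}u_{n+2}\label{inb}}
leads to the Itoh--Narita--Bogoyavlensky equation and is linearizable for $a=0$. For $a=1$ it was argued in \cite{gyl} not to be linearizable, on the grounds that $u_n=z_n/z_{n+1}$ turns it into $v_nz_{n+3}=z_n+az_{n+1}$. Theorem \ref{solv} supplies a proof for every $a\ne0$.

On the three-dimensional space of solutions $z$, the field $Z_j$ annihilates $z_{j+1}$ and $z_{j+2}$, and $Z_jz_{j+3}=-z_{j+3}/v_j$. So $-v_jZ_j$ is given by the rank one projector $\Pi_jz=z_{j+3}\,e^{(j)}$, where $e^{(j)}$ is the solution with $(z_{j+1},z_{j+2},z_{j+3})=(0,0,1)$. Passing from $z$ to $u$ removes only the scalar matrices. If \eqref{inb} were solvable by summations, the $\Pi_j$ would thus generate a solvable algebra and be triangular in a common basis. Then $\tr\Pi_0\Pi_4$ would be $0$ or $1$. But the recurrence gives
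$$e^{(0)}_7=\frac{a^2}{v_2v_4},\qquad e^{(4)}_3=-av_4,\qquad
\tr\Pi_0\Pi_4=e^{(0)}_7e^{(4)}_3=-\frac{a^3}{v_2}.$$
So \eqref{inb} is linearizable if and only if $a=0$.

\paragraph{Quad equations.}
Let $Q(v_n,v_{n+1},u_n,u_{n+1})=0$ relate two adjacent rows $v$, $u$ of a square lattice, where $Q$ is analytic and the equation is solvable for each argument. A generalized symmetry of the form \eqref{eqv} along the rows turns it into a system \eqref{cov} with $p=1$. By Theorem \ref{main}, in a suitable edge variable $w_n=\psi(u_n,v_n)$ the equation either takes the form $w_{n+1}=f(w_n)$ or is a Riccati equation with coefficients depending on $v_n,v_{n+1}$. No polynomiality of $Q$ has to be assumed.

\section{Conclusions}

Compatibility with a single equation \eqref{eqv} forces a nontrivial first order transformation to be of Riccati type. For two-point substitutions the rank of $\Omega$ separates the cases. Rank 1 gives the elementary linearizable substitutions, rank 2 those inverted by two summations, and rank 3 those of Miura type. A substitution of rank 4 relates no equations.

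Two questions are not settled here. Some substitutions of rank 2 are linearizable in the strict sense of \cite{gyl}, see \cite[Section 5.2]{gy19}, but we do not know whether all are. For $r\ge2$ we have only the obstruction of Theorem \ref{solv}. We do not know whether the fields $Z_j$ of an admissible substitution then generate a finite-dimensional algebra, since Lemma \ref{proj} and Lie's theorem are specific to one variable.

\end{document}
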